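\documentclass[12pt]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amsfonts,amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\A}{\mathcal{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\title[The Lieb-Schultz-Mattis Theorem by Time Averaging]
{The Multi-Dimensional Lieb-Schultz-Mattis Theorem by Time Averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Hastings and of
Nachtergaele and Sims: a half-integer spin system of length $L$ with odd cross
section and a unique ground state has a spectral gap of at most
$(C\log L)/L$, in any dimension. The time-averaged magnetization of a slab
splits into three commuting terms, two of which are translates of each other.
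For a slab of odd length, exponentiating this identity yields a low-lying
state. No twisted Hamiltonians, quasi-adiabatic evolution, or decay of
correlations are needed. The constant is explicit, and the interaction need
not be real or of finite range.
\end{abstract}
\maketitle

\section{Introduction and main result}\label{sec:intro}

\subsection{Introduction}

Symmetry alone can force a quantum antiferromagnet to have low-lying
excitations. Lieb, Schultz, and Mattis \cite{LSM} showed that the gap of the
spin-$1/2$ Heisenberg ring of even length $L$ is $O(1/L)$, and Affleck and Lieb
\cite{AL} extended this to general half-integer spin chains. Their variational
state is a slowly twisted copy of the ground state. Its energy grows with the
cross section of the system, so the argument is limited to quasi-one-dimensional
models.

For higher dimensions, Oshikawa \cite{Osh} proposed to insert a unit of flux
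adiabatically. Hastings \cite{H04} replaced the adiabatic evolution by a
quasi-adiabatic one and obtained the bound
\begin{equation}\label{eq:bound}
\gamma_L\le C\,\frac{\log L}{L}
\end{equation}
for the gap $\gamma_L$. Nachtergaele and Sims \cite[Theorem 1.1]{NS} proved
(\ref{eq:bound}) rigorously for a large class of models. An extension to
power-law interactions is given in \cite{Ma}, and \cite{H22,ZC} are recent
reviews.

The shortest earlier arguments we know of are the following two. Hastings
\cite{H05} inserts opposite twists in two distant windows, by ordered
exponentials of a Gaussian approximation to the imaginary-time evolution. He
then computes the momentum of his state using twisted translations and a second
pair of twists. Bachmann, Bols, De Roeck, and Fraas \cite{BBDF1,BBDF2} dress
the charge of a half-torus at its two boundaries, and derive an index theorem
from clustering and a differential equation in the flux. Their result assumes a
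gap independent of $L$, so as stated it does not give the rate in
(\ref{eq:bound}).

The proof given here has no flux parameter and no momentum computation. We
average the magnetization of a slab over time, using the untwisted dynamics of
two windows around its faces. The result is \emph{exactly} of the form
$P-P'+K$, where the three terms commute, $P'$ is a translate of $P$, and $K$ is
the magnetization of a shifted slab. If the slab has odd length, then
$e^{2\pi iK}=-1$. A large gap therefore forces the ground state $\psi_0$ to
satisfy
\begin{equation}\label{eq:idea}
e^{2\pi iP}\psi_0\approx-\,e^{2\pi iP'}\psi_0 .
\end{equation}
This one relation shows both that $e^{2\pi iP}\psi_0$ has low energy and that
it is almost orthogonal to $\psi_0$.

To our knowledge this route is new, but several of its ingredients are not. The
window Hamiltonians and the energy comparison in Section~\ref{sec:energy} come
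from \cite{H05}. Dressing the charge and factorizing its exponential at angle
$2\pi$ is an idea of \cite{BBDF1,BBDF2}. A classical precursor of
(\ref{eq:idea}) is the proof by Aizenman, Goldstein, and Lebowitz \cite{AGL}
that bounded charge fluctuations break translation invariance. Time averages
that make the ground state an approximate eigenvector appear in \cite{H06}, and
sums of independent random times in \cite{BKS}. Our one locality estimate is a
Lieb-Robinson bound \cite{LR}, which we prove by the method of \cite{HK,NS06}.

\subsection{Setup and main result}\label{sec:setup}

Let $\Lambda=\Z_L\times V$, where $\Z_L=\Z/L\Z$ and $V$ is a finite set. We
call $\{n\}\times V$ the $n$-th column, and write $|x-y|$ for the distance in
$\Z_L$ between the columns of $x$ and $y$. No geometry on $V$ is needed. Each
site carries a finite-dimensional Hilbert space, and $\A_X$ denotes the algebra
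of operators supported in $X\subset\Lambda$. The Hamiltonian is
\[
H=\sum_{\emptyset\ne X\subset\Lambda}\Phi(X),\qquad \Phi(X)=\Phi(X)^*\in\A_X .
\]

\medskip\noindent
{\em Condition A1 (short range):} There are $0<\mu\le1$ and $J>0$ such that
\begin{equation}\label{eq:J}
\sum_{X\ni x}\ \sum_{y\in X}e^{\mu|x-y|}\,\|\Phi(X)\|\le J
\qquad\text{for all }x\in\Lambda .
\end{equation}

\medskip\noindent
{\em Condition A2 (rotations):} There are hermitian $S^3_x\in\A_{\{x\}}$ and
$S\ge1$ with $\|S^3_x\|\le S$, such that every $\Phi(X)$ commutes with
$\sum_{x\in\Lambda}S^3_x$. We put $q_n=\sum_{v\in V}S^3_{(n,v)}$.

\medskip\noindent
{\em Condition A3 (translations):} There is a unitary $T$ with
$T^*q_nT=q_{n+1}$ and $T^*\Phi(X)T=\Phi(X+e_1)$, where $X+e_1$ is $X$ shifted
by one column.

\medskip\noindent
{\em Condition A4 (odd parity):} The spectrum of $q_n$ lies in $\Z+1/2$.

\medskip\noindent
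{\em Condition A5 (ground state):} The lowest eigenvalue $E_0$ of $H$ is
simple, and its normalized eigenvector $\psi_0$ satisfies $\sum_nq_n\psi_0=0$.

\medskip
By A4 and A5, $L$ is even. By A3 and A5, $\psi_0$ is an eigenvector of $T$.
The numbers $\langle\psi_0,q_n\psi_0\rangle$ are therefore all equal, and since
they sum to zero,
\begin{equation}\label{eq:mean}
\langle\psi_0,q_n\psi_0\rangle=0\qquad\text{for all }n .
\end{equation}

\begin{thm}\label{thm:main}
Under Conditions A1--A5, the gap $\gamma$ between $E_0$ and the rest of the
spectrum of $H$ satisfies
\[
\gamma\le1200\,\frac{J}{\mu}\,\frac{\log(S|\Lambda|)}{L}.
\]
\end{thm}

We now check that this contains the theorem of Nachtergaele and Sims. They fix
an interaction $\Phi$ on a set with a metric $d(\cdot,\cdot)$, and consider
volumes $[1,L]\times V_L$, periodic in the first direction, with
$|V_L|\le cL^{d-1}$. They assume that, for some $\lambda>0$ and some positive
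function $F$,
\[
\|F\|=\sup_x\sum_yF(d(x,y))<\infty,\qquad
\|\Phi\|_\lambda=\sup_{x,y}\sum_{X\ni x,y}
\frac{e^{\lambda d(x,y)}\|\Phi(X)\|}{F(d(x,y))}<\infty .
\]
The first of these is their condition F1. Their conditions LSM1 and LSM3--5
give A2--A5, and LSM2 says that $\Phi$ has finite range $R$ in the first
direction. We may take $c,R,S\ge1$. Their remaining hypotheses, a convolution
inequality for $F$ (F2) and reality of the interaction (LSM6), will not be used.

\begin{cor}[{\cite[Theorem 1.1]{NS}}]\label{cor:NS}
For every such model, (\ref{eq:bound}) holds with a constant $C$ independent of
$L$.
\end{cor}

\begin{proof}
Exchanging the order of summation gives
\[
\sum_{X\ni x}\sum_{y\in X}e^{\lambda d(x,y)}\|\Phi(X)\|\le\|F\|\,\|\Phi\|_\lambda .
\]
Wrapping the interaction around the ring does not increase the distance between
columns. Hence A1 holds for all $L$ with $\mu=1/R$ and
$J=e\|F\|\|\Phi\|_\lambda$. If the metric dominates the distance between
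columns, as it does on $\Z^d$ and as is used in \cite[Lemma 5.3]{NS}, then A1
also holds with $\mu=\min(\lambda,1)$ and $J=\|F\|\|\Phi\|_\lambda$, which do
not involve $R$. In either case, since $S|\Lambda|\le cSL^d$ and $L\ge2$, we can
take $C=1200\,(J/\mu)(d+\log_2(cS))$.
\end{proof}

\subsection{Structure of the proof}\label{sec:structure}

Throughout the paper we use the parameters
\[
N=S|\Lambda|\ge L,\qquad r=\lfloor L/6\rfloor,\qquad k=\lceil3\log N\rceil .
\]
Here $r$ is the radius of the windows and $k$ is the number of averaging steps.
Each step takes a time of order $1/\gamma$, and all steps must be completed
before a signal reaches the edge of a window. This is the origin of the bound
$(\log L)/L$.

We argue by contradiction. In Sections~\ref{sec:construction}--\ref{sec:orth}
we assume that
\begin{equation}\label{eq:assume}
L\ge6\qquad\text{and}\qquad\gamma\ge\frac{24Jk}{\mu r}.
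\end{equation}
Under this assumption we construct a unit vector $\psi_1$ in
Section~\ref{sec:construction}, and show in Propositions~\ref{prop:energy} and
\ref{prop:orth} that
\begin{equation}\label{eq:two}
\langle\psi_1,H\psi_1\rangle-E_0\le\frac{14J}{N},\qquad
|\langle\psi_0,\psi_1\rangle|\le\frac{\pi}{N^2}.
\end{equation}
Section~\ref{sec:aux} contains the locality estimate and the elementary bound
$\gamma\le2J$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $2\le L<6$ the claim follows from $\gamma\le2J$ (Lemma~\ref{lem:uniform}).
Let $L\ge6$ and suppose that (\ref{eq:assume}) holds. The variational principle
and (\ref{eq:two}) give
\[
\frac{\gamma}{2}\le\gamma\bigl(1-|\langle\psi_0,\psi_1\rangle|^2\bigr)
\le\langle\psi_1,H\psi_1\rangle-E_0\le\frac{14J}{L},
\]
whereas (\ref{eq:assume}) implies $\gamma\ge144J/L$. Hence
$\gamma<24Jk/(\mu r)$. The theorem follows because $k\le4\log N$ and
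$r\ge L/12$.
\end{proof}

\subsection{Examples and generalizations}

The basic example is the nearest-neighbor spin-$1/2$ Heisenberg antiferromagnet
on $\Z_L\times V$, with $L$ even and $V\subset\Z^{d-1}$ connected and of odd
cardinality. Condition A5 follows from the Lieb-Mattis theorem \cite{LM}, and
for unit coupling one may take $\mu=S=1$ and $J=6d$.

The proof also covers general non-integer filling, as in \cite{Osh,H05}, with
the same constant. Replace A4 by the condition that the spectrum of $q_n$ lies
in $\Z+\nu$ for some $\nu\notin\Z$, the mean density having been subtracted
from $S^3_x$ so that A5 holds. Then $L\nu\in\Z$, so $L\ge2$ and
$|1-e^{2\pi i\nu}|\ge4/L$. For one of the slab lengths $\ell\in\{3r-1,3r\}$, the
phase $\omega=e^{2\pi i\ell\nu}$ thus satisfies $|1-\omega|\ge2/L$. With this
$\ell$, Lemma~\ref{lem:key} below holds with $Z'-\omega Z$ in place of $Z+Z'$.
The energy estimate is unchanged. The overlap is at most $\pi L/N^2\le\pi/6$,
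which suffices for the proof above.

\section{Construction of the variational state}\label{sec:construction}

\subsection{A slab and two windows}\label{sec:windows}

Write $(a,b]$ for the slab formed by the columns $a+1,\dots,b$, and
$Q_{(a,b]}=q_{a+1}+\dots+q_b$ for its magnetization. By A2,
\begin{equation}\label{eq:conserve}
[\Phi(X),Q_{(a,b]}]=0\qquad\text{if }X\subset(a,b]\text{ or }X\cap(a,b]=\emptyset .
\end{equation}
Let $\ell$ be the odd element of $\{3r-1,3r\}$, and set
\[
Q=Q_{(0,\ell]},\qquad W=(-r,r],\qquad W'=(\ell-r,\ell+r].
\]
Since $L\ge6r$, we have $\|Q\|\le N/2$, and $|x-y|\ge r$ for all $x\in W$ and
$y\in W'$. In particular, by A1,
\begin{equation}\label{eq:long}
\sum_{X\text{ meets }W\text{ and }W'}\|\Phi(X)\|\le J|\Lambda|e^{-\mu r}.
\end{equation}
Let $H_W=\sum_{X\subset W}\Phi(X)$, and define $H_{W'}$ likewise. We use the two
time evolutions
\[
\alpha_t(A)=e^{itH}Ae^{-itH},\qquad
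\beta_t(A)=e^{it(H_W+H_{W'})}Ae^{-it(H_W+H_{W'})}.
\]

\subsection{The averaged magnetization}

Let $\tau$ be the sum of $k$ independent random variables, each uniform on
$[0,6/\gamma]$, and let $\E$ denote the average over $\tau$. Define the
hermitian operator
\[
M=\E\,\beta_\tau(Q).
\]

\begin{lem}\label{lem:average}
Under (\ref{eq:assume}), $\|M\psi_0\|\le N^{-2}$.
\end{lem}

\begin{proof}
For $E\ge\gamma$,
\[
\bigl|\E\,e^{i\tau E}\bigr|=\left|\frac{e^{6iE/\gamma}-1}{6E/\gamma}\right|^k
\le3^{-k}\le N^{-3}.
\]
By (\ref{eq:mean}), $Q\psi_0$ is orthogonal to $\psi_0$. The spectral theorem
therefore gives
\[
\|\E\,\alpha_\tau(Q)\psi_0\|=\|\E\,e^{i\tau(H-E_0)}Q\psi_0\|\le\tfrac12N^{-2}.
\]
It remains to replace $\alpha_\tau$ by $\beta_\tau$. Since $\tau\le6k/\gamma$
and $\gamma\le2J$, assumption (\ref{eq:assume}) implies
\begin{equation}\label{eq:scales}
2J\tau\le\mu r/2,\qquad\mu r\ge12k\ge36\log N .
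\end{equation}
By Lemma~\ref{lem:LR},
$\|\alpha_\tau(Q)-\beta_\tau(Q)\|\le N^2e^{-\mu r/2}\le N^{-16}\le\frac12N^{-2}$.
\end{proof}

\subsection{The variational state}

We decompose the magnetization as
\[
Q=Q_{(0,r]}-Q_{(\ell,\ell+r]}+K,\qquad K=Q_{(r,\ell+r]} .
\]
The first term is supported in $W$ and the second in $W'$. The slab
$(r,\ell+r]$ contains $W'$ and is disjoint from $W$, so $K$ commutes with $H_W$
and $H_{W'}$ by (\ref{eq:conserve}). Applying $\E\,\beta_\tau$, we obtain the
exact identity
\begin{equation}\label{eq:split}
M=P-P'+K,
\end{equation}
where
\[
P=\E\,e^{i\tau H_W}Q_{(0,r]}e^{-i\tau H_W}\in\A_W,\qquad
P'=\E\,e^{i\tau H_{W'}}Q_{(\ell,\ell+r]}e^{-i\tau H_{W'}}\in\A_{W'} .
\]
By A3, $P'=T^{-\ell}PT^\ell$. We define two unitaries and the variational state
by
\[
Z=e^{2\pi iP}\in\A_W,\qquad Z'=e^{2\pi iP'}=T^{-\ell}ZT^\ell\in\A_{W'},\qquad
\psi_1=Z\psi_0 .
\]

\begin{lem}\label{lem:key}
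Under (\ref{eq:assume}), $\|(Z+Z')\psi_0\|\le2\pi N^{-2}$.
\end{lem}

\begin{proof}
The three terms in (\ref{eq:split}) commute: $P$ and $P'$ have disjoint
supports, and $K$ commutes with $H_W$, $H_{W'}$, and every $q_n$. As $K$ is the
magnetization of an odd number of columns, A4 gives $e^{2\pi iK}=-1$. Hence
$e^{2\pi iM}=-(Z')^*Z$, that is,
\[
Z+Z'=Z'\bigl(1-e^{2\pi iM}\bigr).
\]
Since $|1-e^{2\pi is}|\le2\pi|s|$ for real $s$, we get
$\|(Z+Z')\psi_0\|\le2\pi\|M\psi_0\|$. Now apply Lemma~\ref{lem:average}.
\end{proof}

\section{Energy estimate}\label{sec:energy}

By Lemma~\ref{lem:key}, $\psi_1$ can be obtained from $\psi_0$, up to a small
error, by acting in either one of the windows. An interaction term can thus
tell $\psi_1$ from $\psi_0$ only if it meets both.

\begin{prop}\label{prop:energy}
Under (\ref{eq:assume}), $\langle\psi_1,H\psi_1\rangle-E_0\le14J/N$.
\end{prop}

\begin{proof}
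Put $\Delta_X=\langle\psi_1,\Phi(X)\psi_1\rangle-\langle\psi_0,\Phi(X)\psi_0\rangle$.
If $X$ misses $W$, then $\Phi(X)$ commutes with $Z$, and $\Delta_X=0$. If $X$
misses $W'$, then $\Phi(X)$ has the same expectation in $\psi_0$ as in the unit
vector $-Z'\psi_0$. This vector is within $2\pi N^{-2}$ of $\psi_1$, so
$|\Delta_X|\le4\pi N^{-2}\|\Phi(X)\|$. For the remaining $X$ we use
$|\Delta_X|\le2\|\Phi(X)\|$ and (\ref{eq:long}). Since
$\sum_X\|\Phi(X)\|\le J|\Lambda|\le JN$, we find with (\ref{eq:scales}) that
\[
\sum_X\Delta_X\le JN\bigl(4\pi N^{-2}+2N^{-36}\bigr)\le\frac{14J}{N}.\qedhere
\]
\end{proof}

\section{Orthogonality}\label{sec:orth}

\begin{prop}\label{prop:orth}
Under (\ref{eq:assume}), $|\langle\psi_0,\psi_1\rangle|\le\pi N^{-2}$.
\end{prop}

\begin{proof}
Since $\psi_0$ is an eigenvector of $T$, the operator $Z$ and its translate $Z'$
have the same expectation in $\psi_0$. Thus
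$2\langle\psi_0,\psi_1\rangle=\langle\psi_0,(Z+Z')\psi_0\rangle$, and
Lemma~\ref{lem:key} applies.
\end{proof}

\section{Auxiliary results}\label{sec:aux}

Neither of the following lemmas uses the lower bound on $\gamma$ in
(\ref{eq:assume}).

\subsection{A Lieb-Robinson bound}

We keep the notation of Section~\ref{sec:windows}.

\begin{lem}\label{lem:LR}
For $t\ge0$, $\|\alpha_t(Q)-\beta_t(Q)\|\le2\|Q\|\,|\Lambda|\,e^{2Jt-\mu r}$.
\end{lem}

\begin{proof}
Let $H'$ be any hermitian operator, with time evolution $\alpha'_t$.
Differentiating $\alpha'_{t-s}(\alpha_s(Q))$ with respect to $s$ gives
\begin{equation}\label{eq:duhamel}
\|\alpha_t(Q)-\alpha'_t(Q)\|\le\int_0^t\|[H-H',\alpha_s(Q)]\|\,ds .
\end{equation}
We apply this twice. Put $u_x(t)=\sum_{X\ni x}\|[\Phi(X),\alpha_t(Q)]\|$.

First fix $X$ and take $H'=\sum_{Y\cap X=\emptyset}\Phi(Y)$. This operator
commutes with $\Phi(X)$, so $\|[\Phi(X),\alpha'_t(Q)]\|=\|[\Phi(X),Q]\|$. By
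(\ref{eq:duhamel}),
\begin{equation}\label{eq:recursion}
\|[\Phi(X),\alpha_t(Q)]\|\le\|[\Phi(X),Q]\|
+2\|\Phi(X)\|\sum_{y\in X}\int_0^tu_y(s)\,ds .
\end{equation}
Let $\rho(x)$ be the distance along the ring from the column of $x$ to the set
$\{\frac12,\ell+\frac12\}$ of faces of the slab, and let
$g(t)=\max_xe^{\mu\rho(x)}u_x(t)$. Sum (\ref{eq:recursion}) over $X\ni x$ and
multiply by $e^{\mu\rho(x)}$. Using $\rho(x)\le|x-y|+\rho(y)$ and (\ref{eq:J}),
we get
\[
g(t)\le g(0)+2J\int_0^tg(s)\,ds .
\]
If $X\ni x$ and $[\Phi(X),Q]\ne0$, then by (\ref{eq:conserve}) $X$ meets both
the slab $(0,\ell]$ and its complement. It therefore contains a site $y$ with
$|x-y|\ge\rho(x)$. So (\ref{eq:J}) gives $g(0)\le2J\|Q\|$, and Gronwall's
inequality yields
\begin{equation}\label{eq:cone}
u_x(t)\le2J\|Q\|\,e^{2Jt-\mu\rho(x)} .
\end{equation}

Now take $H'=H_W+H_{W'}$. If $\Phi(X)$ occurs in $H-H'$, then either $X$
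contains a site $x\notin W\cup W'$, for which $\rho(x)\ge r$, or $X$ meets both
windows. Insert (\ref{eq:cone}) and (\ref{eq:long}), respectively, into
(\ref{eq:duhamel}):
\[
\|\alpha_t(Q)-\beta_t(Q)\|\le2J\|Q\|\,|\Lambda|\,e^{-\mu r}\int_0^t(e^{2Js}+1)\,ds
\le2\|Q\|\,|\Lambda|\,e^{2Jt-\mu r}.\qedhere
\]
\end{proof}

\subsection{A uniform bound on the gap}

This observation is made in \cite[(1.1)]{NS}. We include a proof.

\begin{lem}\label{lem:uniform}
$\gamma\le2J$.
\end{lem}

\begin{proof}
By A4 and (\ref{eq:mean}), $q_n$ is not a scalar, so some site $x$ has a Hilbert
space of dimension at least two. Let $U\in\A_{\{x\}}$ cyclically permute an
orthonormal eigenbasis of the reduced density matrix of $\psi_0$ at $x$. Then
$\langle\psi_0,U\psi_0\rangle=0$, and hence
\[
\gamma\le\langle\psi_0,(U^*HU-H)\psi_0\rangle\le2\sum_{X\ni x}\|\Phi(X)\|\le2J.\qedhere
\]
\end{proof}

\end{document}
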